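\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\coef}[1]{\|#1\|_{\mathrm c}}

\title{Polynomial-time dictionary learning with overlapping features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an unknown matrix $A\in\R^{n\times m}$ from samples $y=Ax$, where the coordinates of $x$ are independent and equal $1$ with probability $\rho$ and $0$ otherwise. Arora, Bhaskara, Ge and Ma gave a quasipolynomial algorithm for $\rho=o(1/\log^{2.5}n)$, provided that each column has many large entries and that different columns barely overlap.

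We show that their dictionaries can be learned in polynomial time, to any inverse polynomial accuracy and for every $\rho\le1/3$. In the nonnegative case the overlaps may be any fixed fraction below $1$.

We then remove the overlap assumption altogether. If the entries of $A$ and the variances of the $y_i$ are bounded, it suffices that the columns differ from one another and from zero by a constant in a single coordinate. The running time is $\poly(n,1/\epsilon)\exp(O(\log^5(1/\rho)))$, which is polynomial for $\rho\ge\exp(-\log^{1/5}n)$. In this generality some restriction on $\rho$ is necessary: we prove a sample lower bound of $(1/\rho)^{\Omega(\log\log(1/\rho))}$.
\end{abstract}

\section{Introduction}

The input to {\em dictionary learning} is a collection of vectors $y=Ax$, where the matrix $A$ is fixed and unknown and each $x$ is random and sparse. We call the coordinates of $x$ {\em features} and those of $y$ {\em pixels}. There may be more features than pixels.

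The first provable algorithms \cite{SWW,AGM,AAN} needed $x$ to have at most about $\sqrt n$ nonzero coordinates. Arora, Bhaskara, Ge and Ma \cite{ABGM} reached sparsity $n/\poly(\log n)$ for dictionaries whose features are {\em individually recoverable}. In such a dictionary every feature has a large effect on many pixels, and two features share few pixels. Their algorithm tries all sets of $\Theta(\log^2n)$ pixels, and so takes time $n^{O(\log^2n)}$.

Later work obtained polynomial time at high sparsity under other hypotheses. Sun, Qu and Wright \cite{SQW} treat square invertible dictionaries. Novikov and White \cite{NW} treat incoherent dictionaries with the restricted isometry property. The sum-of-squares algorithms of \cite{BKS,MSS} allow very general distributions on $x$. At linear sparsity, \cite{MSS} runs in polynomial time when the accuracy and the overcompleteness are constants.

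For independent features, the closest result is Fourier PCA, due to Goyal, Vempala and Xiao \cite{GVX}. It runs in polynomial time if the tensor powers $A_j^{\otimes r}$ of the columns are robustly linearly independent for some constant $r$. Our dictionaries need not have this property. For example, a block of $s=\log_2(1/\rho)$ pixels may carry all nonzero $0/1$ patterns, and then the $r$th powers are dependent for every $r<s$. Tensors of growing order can sometimes be handled implicitly \cite{LL,DK}, but we know of no resulting guarantee for the dictionaries considered here. Conversely, the works above cover dense dictionaries with uniformly small entries, and we do not.

\subsection{What must be assumed about the dictionary?}

The overlap condition of \cite{ABGM} makes it possible to tell from one sample whether a given feature is on. Learning $A$ is a different task. If $A_3=A_1+A_2$, a sample need not determine $x$, yet the distribution of the samples still determines $A$.

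One may therefore hope that it suffices for the columns to be {\em visibly different}, from each other and from zero. We prove this for $\rho\ge\exp(-\log^{1/5}n)$, which covers sparsity $m/\poly(\log n)$ as well as linear sparsity. We also prove that it is false for polynomially small $\rho$. Under a much relaxed form of the overlap condition, we obtain polynomial time for all $\rho\le 1/3$.

\paragraph{Isolating a feature.}
The logarithm of the characteristic function of $y$ is a sum over the columns of $A$, a fact exploited in \cite{Yer,GVX}. This lets us estimate $\sum_kW(A_k)$ for suitable functions $W$. We look for a function $W\ge0$ that puts almost all of its weight on one column. Such an {\em isolator} plays the role of a signature set in \cite{ABGM}.

Only $O(1/\rho)$ features have a large effect on any one pixel. After fixing a pixel, the difficulty of the search is therefore governed by $1/\rho$ and not by $m$. For separated columns, we show that isolators exist by extending the partial identification argument of Wigderson and Yehudayoff \cite{WY} to real vectors, and we find them with an eigenvalue computation in the spirit of Prony's method. For bounded overlaps, we build them one pixel at a time by a random search.

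\section{Definitions and Results}

Throughout, $x_1,\dots,x_m$ are independent Bernoulli variables with known mean $\rho\le1/3$, and $L=\log(1/\rho)$. The columns of $A$ are $A_1,\dots,A_m$. We normalize so that entries and pixel variances are bounded:
\begin{equation}\label{eq:norm}
|A_{ij}|\le1,\qquad \rho\sum_jA_{ij}^2\le1\quad\text{for every pixel }i.
\end{equation}

\begin{definition}
An algorithm {\em learns $A$ to accuracy $\epsilon$} if, with probability at least $1-1/n$, it outputs an $n\times m$ matrix $\hat A$ that is entrywise within $\epsilon$ of $A$ after a permutation of its columns.
\end{definition}

Accuracy $\epsilon/m$ gives $\|Ax-\hat Ax\|_\infty\le\epsilon$ for all $x\in\{0,1\}^m$, and hence an $\epsilon$-equivalent dictionary in the sense of \cite{ABGM}.

\medskip\noindent{\bf Conventions.} The parameters $\sigma\in(0,1/2]$ and $\eta\in(0,1]$ below are known constants, and $O(\cdot)$ and $\poly(\cdot)$ may depend on them. Running times count arithmetic operations and include the number of samples. For a polynomial $P$, we write $\coef P$ and $|P|$ for the $\ell_1$ and $\ell_2$ norms of its coefficients.

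\subsection{Separated dictionaries}

\begin{description}
\item[Assumption 1:] (Separation) $\|A_j\|_\infty\ge\sigma$ and $\|A_j-A_k\|_\infty\ge\sigma$ for all $j\ne k$.
\end{description}
Together with (\ref{eq:norm}), this gives $m\le n/(\rho\sigma^2)$. The algorithms need not know $m$.

\begin{theorem}\label{thm:sep}
Under Assumption 1, $A$ can be learned to accuracy $\epsilon$ in time
$\poly(n,1/\epsilon)\cdot\exp(O(L^5))$.
\end{theorem}

The entries may have either sign, and nothing is assumed about the supports of the columns. The dependence on $\rho$ cannot be made polynomial.

\begin{theorem}\label{thm:lower}
There are absolute constants $\sigma,c>0$ with the following property. For every large integer $q$ and $\rho=2^{-q}$, there are nonnegative dictionaries $A,A'$ of the same dimensions $n,m\le\rho^{-2}$ that satisfy (\ref{eq:norm}) and Assumption 1. Some column of $A$ is at $\ell_\infty$ distance at least $\sigma$ from every column of $A'$, yet $Ax$ and $A'x$ are within total variation distance $\rho^{c\log L}$.
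\end{theorem}

Thus accuracy $\sigma/3$ can require $n^{\Omega(\log\log n)}$ noiseless samples.

\subsection{Dictionaries with bounded overlaps}

Let $N_s(j)=\{i:|A_{ij}|\ge s\}$.
\begin{description}
\item[Assumption 2:] (Bounded overlaps) For some $d\ge1$, $\kappa\le(1-\eta)d$ and $\tau\le\sigma/2$, we have $|N_\sigma(j)|\ge d$ and $|N_\tau(j)\cap N_\tau(k)|\le\kappa$ for all $j\ne k$.
\end{description}
Some pixel of $N_\sigma(j)$ lies outside $N_\tau(k)$, so this implies Assumption 1 with $\sigma/2$ in place of $\sigma$.

\begin{theorem}\label{thm:overlap}
Under Assumption 2, $A$ can be learned to accuracy $\epsilon$ in time $\poly(n,1/\rho,1/\epsilon)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho\sum_j|A_{ij}|\le1$ for every $i$ (for nonnegative $A$, this says $\E y_i\le1$);
\item[(b)] $\kappa/d\le L^{-\eta}$ and $\tau\le L^{-\eta}$.
\end{enumerate}
\end{theorem}

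After rescaling by a constant, case (a) with $\eta=0.9$ contains the hypotheses of the main theorem of \cite{ABGM}. Case (b) with $\eta=1/2$ contains those of their theorem on signed dictionaries, for $m=\poly(n)$. In both of their settings $1/\rho=O(m)$. The comparison in the nonnegative case is as follows.

\begin{center}
\begin{tabular}{l|l|l}
 & \cite[Theorem 1]{ABGM} & Theorem \ref{thm:overlap}(a)\\\hline
time & $n^{O(\log^2n)}$ & polynomial\\
$\rho$ & $o(1/\log^{2.5}n)$ & at most $1/3$\\
$d$ & $\Omega(\log^2n)$ & at least $1$\\
$\tau$ & $O(1/\log n)$ & $\sigma/2$\\
overlap & $O(d/\log^2n)$, a few up to $d/10$ & all up to $(1-\eta)d$\\
accuracy & $o(\rho)$, or $n^{-C}$ if all overlaps are small & any $\epsilon$
\end{tabular}
\end{center}
In the signed case, we also drop their Assumption G3 on the variance due to small entries.

\medskip\noindent{\em Remark:} Our proofs use the full independence and the exact distribution of the features. We do not address the relaxations of this model mentioned in \cite{ABGM}. We leave open the gap between $L\log L$ and $L^5$ in Theorems \ref{thm:sep} and \ref{thm:lower}. We also do not know whether Assumption 1 and condition (a) together suffice for time $\poly(n,1/\rho,1/\epsilon)$. The dictionaries of Theorem \ref{thm:lower} have pixel means of order $L$.

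\section{Learning Separated Dictionaries}\label{sec:sep}

We assume Assumption 1 in this section. Section \ref{sec:stat} defines isolators and shows how to recognize one. Section \ref{sec:interp} constructs polynomials that single out a column, and Section \ref{sec:find} uses them to find isolators. Section \ref{sec:refine} turns the isolators into an accurate dictionary.

\subsection{Statistics, Weights and Isolators}\label{sec:stat}

We consider smooth functions of a point $a\in[-1,1]^n$, which should be thought of as a possible column. The letter $o$ denotes a distinguished pixel, the {\em anchor}.

\begin{definition}[Statistic]
A function $F$ is a {\em statistic} of cost $T$ if it can be evaluated in time $\poly(n)T$, and $\sum_kF(A_k)$ can be estimated to within any $\xi\in(0,1)$, with failure probability $\beta$, in time $\poly(n)\,T\xi^{-2}\log(2/\beta)$.

A function $\Gamma$ is {\em $\delta$-accessible at $o$} with cost $T$ if we can compute a statistic $F$ of cost $T$ such that
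\[|F(a)-\Gamma(a)|+\|\nabla F(a)-\nabla\Gamma(a)\|_1\le\delta a_o^2\qquad\text{for all }a\in[-1,1]^n.\]
\end{definition}

By (\ref{eq:norm}), we can then estimate $\sum_k\Gamma(A_k)$ to within $2\delta/\rho$. We use fresh samples for every estimate and take $\beta$ small enough for a union bound. From now on we assume that all estimates are accurate.

Polynomials with a high power of the anchor are accessible through cumulants. Some cumulants of a Bernoulli variable may vanish, and Appendix \ref{app:poly} shows how to work around them.

\begin{lemma}\label{lem:poly}
For every constant $K\ge2$ there is a constant $C$ with the following property. Let $E\ge CL^3$ be a multiple of $4$, and let $P$ be a polynomial of degree at most $E$ with $p$ terms. Then $a_o^EP(a)$ is $K^{-E}\coef P$-accessible at $o$, with cost $E^{O(E)}\poly(p,1+\coef P)$.
\end{lemma}

Below, $H$ is at least $1/\rho$ and at least a large constant.

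\begin{definition}[Isolator]
An {\em $H$-weight} is a function $W=a_o^4Q(a)^2$ such that $|Q|+\|\nabla Q\|_1\le H$ on the cube, and $W$, $a_iW$ and $a_i^2W$ are $H^{-50}$-accessible at $o$ for all $i$. It is an {\em isolator} for feature $j$, with {\em center} $z\in[-1,1]^n$, if
\[W(A_j)\ge3/4,\qquad\sum_{k\ne j}W(A_k)\le H^{-12},\qquad\|z-A_j\|_\infty\le H^{-12}.\]
\end{definition}

A weight that sits on one column has small variance in every pixel, and we can observe this.

\begin{lemma}\label{lem:test}
There is a test for $H$-weights, running in time polynomial in $n$, $H$ and the cost, with the following properties. If it accepts $W$, then $W$ is an isolator, and the test outputs a center. It accepts whenever $W(A_j)\ge1$ and $\sum_{k\ne j}W(A_k)\le H^{-32}$ for some $j$.
\end{lemma}

\begin{proof}
Estimate $Z=\sum_kW(A_k)$ and the sums $\sum_kA_{ik}W(A_k)$ and $\sum_kA_{ik}^2W(A_k)$ to within $2H^{-49}$. Let $z$ be the estimated weighted mean of the columns, clipped to the cube, and let $V_i=\sum_kW(A_k)(A_{ik}-z_i)^2$. Accept if the estimate of $Z$ is at least $0.9$ and the estimate of every $V_i$ is at most $H^{-31}$.

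Under the last hypothesis of the lemma, $\|z-A_j\|_\infty\le3H^{-32}$. Since $W\le H^2$, we get $V_i\le5H^{-32}$, and the test accepts.

Conversely, suppose it accepts, so that $Z\ge0.8$ and $V_i\le H^{-30}$. By (\ref{eq:norm}),
\begin{equation}\label{eq:sqrt}
\textstyle\sum_k\sqrt{W(A_k)}\le H\sum_kA_{ok}^2\le H^2.
\end{equation}
Hence the largest weight $W(A_j)$ is at least $(Z/H^2)^2\ge H^{-5}$, and $\|z-A_j\|_\infty^2\le H^{-25}$. Every other column differs from $z$ by at least $\sigma/2$ in some pixel, so it has weight at most $H^{-28}$. By (\ref{eq:sqrt}) these weights sum to at most $H^{-12}$. It follows that $W(A_j)\ge3/4$.
\end{proof}

\subsection{Interpolating Separated Points}\label{sec:interp}

A column need not be distinguished from all others by a few pixels: consider $0,e_1,\dots,e_M$. However, as in \cite{WY}, we can choose a few pixels for each point so that every point confused with it is strictly easier to identify. Real coordinates require us to shrink the tolerance at each step.

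\begin{lemma}\label{lem:interp}
Let $R\subset[-1,1]^n$ consist of $M$ points at pairwise $\ell_\infty$ distance at least $\sigma$, and let $h=\lfloor\log_2M\rfloor+1$. For each $p\in R$ there is a polynomial $f$ with $f(p)=1$ that vanishes on $R\setminus\{p\}$. It involves at most $Mh$ variables, has degree at most $D=O(h^{7/2})$, and satisfies $\coef f\le e^{O(D)}$.
\end{lemma}

\begin{proof}
Let $\delta=\sigma/(3h+3)$ and $r_\ell=\sigma/3-\ell\delta$. Write $B_\ell(p,J)$ for the set of $q\in R$ with $|q_i-p_i|\le r_\ell$ for all $i\in J$. The {\em level} $\ell(p)$ is the largest $\ell\le h$ for which some $J$ with $|J|\le\ell$ has $|B_\ell(p,J)|\le M2^{-\ell}$. Let $J_p$ be such a set. The choice $\ell=0$ always qualifies, and $\ell(p)\le h-1$ because $p\in B_\ell(p,J)$.

We claim that if $q\ne p$ is within $\delta$ of $p$ on $J_p$, then $\ell(q)>\ell(p)$. Put $\ell=\ell(p)$, and form $J$ by adding to $J_p$ a coordinate on which $p$ and $q$ differ by at least $\sigma$. The sets $B_{\ell+1}(p,J)$ and $B_{\ell+1}(q,J)$ are disjoint subsets of $B_\ell(p,J_p)$, so one of them has at most $M2^{-\ell-1}$ points. By the maximality of $\ell$, it is the second. This proves the claim.

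A rescaled Chebyshev polynomial $\chi$ of degree $O(\delta^{-1}\sqrt h\cdot h^2)=O(h^{7/2})$ satisfies $\chi(0)=1$, $|\chi|\le1$ on $[0,1]$, and $|\chi|\le(2M)^{-h-2}$ on $[\delta^2/4h,1]$. Set
\[K_p(a)=\chi\Big(\frac1{4h}\sum_{i\in J_p}(a_i-p_i)^2\Big).\]
The argument of $\chi$ has coefficient norm at most $1$. A polynomial bounded by $1$ on $[0,1]$ has coefficient norm at most exponential in its degree, so $\coef{K_p}\le e^{O(D)}$.

By the claim, the matrix $(K_p(q))_{p,q\in R}$ equals $\mathrm{Id}+U+U'$. Here $U$ has entries in $[-1,1]$ and is supported on pairs with $\ell(q)>\ell(p)$, while the entries of $U'$ are at most $(2M)^{-h-2}$ in magnitude. Since $U^h=0$, the inverse of $\mathrm{Id}+U$ has absolute row sums at most $(2M)^h$. The whole matrix is therefore invertible, and its inverse has absolute row sums at most $2(2M)^h$. Row $p$ of the inverse gives $f$ as a combination of the $K_q$.
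\end{proof}

\subsection{Finding Isolators}\label{sec:find}

There are too many low degree polynomials in $n$ variables to search through. We first select a few pixels that approximately span all the others on the features seen by the anchor. The selection uses a determinant argument, as for barycentric spanners \cite{AK}.

Fix an anchor $o$ and let $R=\{k:|A_{ok}|\ge\sigma^{200}\}$, so that $|R|\le\sigma^{-400}/\rho$. Let $D=O(L^{7/2})$ be the degree that Lemma \ref{lem:interp} gives for this many points. Let $E$ be a multiple of $4$ near $CL^{9/2}$, and put
\[G=\sigma^{-E},\qquad H=G^3,\qquad\nu=G^{-120},\qquad w_k=GA_{ok}^E,\qquad\|f\|^2=\sum_{k\in R}w_kf(A_k)^2.\]
We take the constant $C$ so large that $G$ exceeds each of the quantities of size $(E/\rho)^{O(D)}$ that occur below.

The weights $w_k$ sum to at most $G^2$, and those outside $R$ sum to at most $G^{-195}$. By Lemma \ref{lem:poly} with $K=\sigma^{-300}$, we can estimate $\sum_{k\in R}w_kA_k^\alpha$ to within $G^{-190}$ for any monomial of degree at most $2D+2$. Write $\|\cdot\|_{\rm est}^2$ for the resulting estimate of the quadratic form $\|\cdot\|^2$. For a set $I$ of pixels, define
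\[r(i,I)=\min_{c\in\R^I}\Big\|a_i-\sum_{s\in I}c_sa_s\Big\|^2+\nu\|c\|_2^2,\]
and define $r_{\rm est}$ in the same way from $\|\cdot\|^2_{\rm est}$.

\begin{algorithm}[ht]
\caption{Isolators at anchor $o$}\label{alg:sep}
\begin{algorithmic}[1]
\STATE Start with $I=\emptyset$. While some pixel $i$ has $r_{\rm est}(i,I)>2\nu$, add it to $I$.
\STATE Draw $u$ uniformly from $[-1,1]^I$.
\FOR{each multiple $t$ of $G^{-56}$ in $[-|I|,|I|]$}
\STATE Among polynomials $f$ of degree at most $D$ in the variables $(a_s)_{s\in I}$, maximize $\|f\|_{\rm est}^2$ subject to
$\mathcal Q(f):=G^{110}\|(u\cdot a-t)f\|_{\rm est}^2+G^{-2}|f|^2\le6$.
\STATE Apply the test of Lemma \ref{lem:test} to $W=Ga_o^Ef^2$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:select}
Step 1 ends with $|I|=O(E/\rho)$ and $r(i,I)\le3\nu$ for every pixel $i$.
\end{lemma}

\begin{proof}
While $|I|\le G$, the estimation error in the objective defining $r$ is at most $0.1\nu(1+\|c\|_2^2)$. Hence $0.9r-0.1\nu\le r_{\rm est}\le1.1r+0.1\nu$. So a pixel is added only if $r>\nu$, and at the end $r\le3\nu$.

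Let $v_i=(\sqrt{w_k}A_{ik})_{k\in R}$ and $S=\nu\,\mathrm{Id}+\sum_{s\in I}v_sv_s^T$. Then $r(i,I)=\nu v_i^TS^{-1}v_i$, so each addition multiplies $\det S$ by $1+r/\nu\ge2$. As $\|v_i\|_2^2\le G^2$, we get $2^{|I|}\le(1+|I|G^2/\nu)^{|R|}$. Thus $|I|=O(|R|\log G)=O(E/\rho)$, and $|I|$ never reaches $G$.
\end{proof}

\begin{lemma}\label{lem:find}
Algorithm \ref{alg:sep} runs in time $\poly(n)E^{O(E)}$. If $|A_{oj}|\ge\sigma$, it finds an isolator for $j$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
The polynomials in Step 4 form a space of dimension at most $G$. The estimation errors in $\|f\|^2$ and $\|(u\cdot a-t)f\|^2$ are at most $G^{-187}|f|^2$. Hence $\mathcal Q$ is positive definite, and Step 4 is a generalized eigenvalue problem. Its solution satisfies
\begin{equation}\label{eq:f}
|f|\le3G,\qquad\coef f\le3G^{3/2},\qquad\|(u\cdot a-t)f\|^2\le7G^{-110}.
\end{equation}
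Taking $Q=\sqrt G\,a_o^{E/2-2}f$ and using Lemma \ref{lem:poly}, we see that $W$ is an $H$-weight of cost $E^{O(E)}$. The time bound follows.

Now let $|A_{oj}|\ge\sigma$, so that $w_j\ge1$. By Lemma \ref{lem:select}, each pixel $i$ has a linear form $\ell_i$ in the variables of $I$ with $|\ell_i|\le\sqrt3$ and $\|a_i-\ell_i\|^2\le3\nu$.

{\em The direction $u$ separates $j$.} Call $k\in R$ {\em visible} if $w_k\ge G^{-110}$. For such $k$ we have $|A_{ik}-\ell_i(A_k)|\le2G^{-5}$ for all $i$. If $k\ne j$ is visible, apply this to a pixel on which $A_j$ and $A_k$ differ by $\sigma$. We find that the restriction of $A_j-A_k$ to $I$ has $\ell_2$ norm at least $\sigma/4$. Therefore
\[\Pr\big[|u\cdot(A_j-A_k)|\le2/G\big]\le8\sqrt{|I|}/(\sigma G).\]
With probability at least $1/2$, this happens for no visible $k\ne j$. Assume so, and consider a value $t$ within $G^{-56}$ of $u\cdot A_j$.

{\em The optimum is large.} Let $f^*$ be the polynomial of Lemma \ref{lem:interp} for the point $A_j$ of $\{A_k:k\in R\}$. Let $\tilde f$ be obtained from $f^*$ by substituting $\ell_i$ for each $a_i$. Both $\coef{\tilde f}$ and the Lipschitz constant of $f^*$ on the cube of radius $1+\sqrt{3|I|}$ are at most $(E/\rho)^{O(D)}$. Since $f^*$ has only $O(L/\rho)$ variables, we get $|\tilde f|\le G$ and $\|\tilde f-f^*\|\le G\sqrt\nu=G^{-59}$. Then $f_0=\tilde f/\sqrt{w_j}$ satisfies
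\[\|f_0\|\ge1-G^{-59},\qquad\|(u\cdot a-t)f_0\|\le G^{-56}+2|I|G^{-59}\le2G^{-56}.\]
So $\mathcal Q(f_0)\le2$, and $\sqrt3f_0$ is feasible. The solution $f$ therefore has $\|f\|^2\ge2$.

{\em The solution concentrates on $j$.} A visible $k\ne j$ has $|u\cdot A_k-t|\ge1/G$. By (\ref{eq:f}), these features have total weight at most $7G^{-108}$ under $W$. The features that are not visible, including those outside $R$, have total weight at most $9G^3(|R|G^{-110}+G^{-195})$. Thus $\sum_{k\ne j}W(A_k)\le G^{-104}\le H^{-32}$ and $W(A_j)\ge1$, and the test accepts.
\end{proof}

\subsection{Getting an Accurate Dictionary}\label{sec:refine}

The centers have accuracy $H^{-12}$, which may be far worse than $\epsilon$. We do not try to sharpen the isolators. Instead, we use the current dictionary to predict their errors and subtract the prediction.

\begin{lemma}\label{lem:refine}
Given an isolator and its center for every feature, all with parameter $H$ and cost at most $T$, we can learn $A$ to accuracy $\epsilon$ in time $\poly(n,H,T,1/\epsilon)$.
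\end{lemma}

\begin{proof}
Let $\delta_0=H^{-12}$. Let $B_k$ be the box of points $a$ such that $\|a-A_k\|_\infty\le2\delta_0$ and every $a_i$ lies between $0$ and $A_{ik}$. Consider the isolator $W=a_o^4Q^2$ for $j$, with center $z$. We have
\[W\le H|a_o|^3|Q|,\qquad\|\nabla W\|_1\le6H|a_o|^3|Q|\le6H^2,\]
and in particular $W(z)\ge1/2$. Define $\Gamma_{ij}(a)=W(a)(a_i-z_i)/W(z)$.

On $B_j$ we have $\|\nabla\Gamma_{ij}-e_i\|_1=O(H^2\delta_0)$. On the other boxes, Cauchy--Schwarz gives
\[\sum_{k\ne j}\sup_{B_k}\|\nabla\Gamma_{ij}\|_1\le26H\sum_{k\ne j}|A_{ok}|^3\big(|Q(A_k)|+2H\delta_0\big)\le26H\big(\sqrt{H\delta_0}+2H^2\delta_0\big)=O(H^{-4}).\]
The function $\Gamma_{ij}$ is $4H^{-50}$-accessible. Replacing it by the corresponding statistic $F_{ij}$ changes these bounds by at most $4H^{-49}$ in total. For a matrix $X$, let $\Psi(X)_{ij}=\sum_kF_{ij}(X_k)$. If $X_k\in B_k$ for all $k$, the mean value theorem yields
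\begin{equation}\label{eq:contract}
\|\Psi(X)-\Psi(A)-(X-A)\|_{\max}\le\tfrac18\|X-A\|_{\max}.
\end{equation}

To {\em shrink} a matrix by $\delta$, replace each entry $b$ by $\mathrm{sign}(b)\max(|b|-\delta,0)$. Suppose that $Y$ is within $\delta\le\delta_0$ of $A$. Shrinking it by $\delta$ gives a matrix $X$ that is within $2\delta$ of $A$ and has $X_k\in B_k$. If $\hat\Psi$ estimates $\Psi(A)$ to within $\delta/4$, then by (\ref{eq:contract}) the matrix $X+\hat\Psi-\Psi(X)$ is within $\delta/2$ of $A$. Start from the matrix of centers, and repeat this step until $\delta\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Run Algorithm \ref{alg:sep} $O(\log(n/\rho))$ times at each anchor. Every column has an entry of magnitude at least $\sigma$, so with high probability we obtain an isolator for every feature. Two isolators belong to the same feature exactly when their centers are within $\sigma/2$. Keep one per feature and apply Lemma \ref{lem:refine}. Finally, $E^{O(E)}=\exp(O(L^5))$.
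\end{proof}

\section{The Case of Bounded Overlaps}\label{sec:overlap}

We now prove Theorem \ref{thm:overlap}. Lemmas \ref{lem:test} and \ref{lem:refine} apply, with separation $\sigma/2$, so it remains to find isolators with $H$ and cost both $\rho^{-O(1)}$. We may assume that $\rho$ is below a small constant, since otherwise Theorem \ref{thm:sep} suffices.

Put $\omega=\eta/200$, and choose the remaining parameters as follows:
\[\text{(a)}\ \ \zeta=\omega,\ \ \gamma=1-\eta/3,\ \ h=1;\qquad\quad
\text{(b)}\ \ \zeta=L^{-\eta},\ \ \gamma=\sqrt\zeta,\ \ h=\sqrt{(\log L)/L}.\]
Let $D_0=L/\log(1/\gamma)$, so that $\gamma^{D_0}=\rho$. In both cases $\zeta\le1/100$, $\log(1/\zeta)=\Theta(\log(1/\gamma))$, and
\begin{equation}\label{eq:par}
\kappa/d+\zeta\le\gamma(1-\omega)^{34},\qquad14\zeta^{b-1}\le\gamma^{b/2}\quad\text{for }b\ge3.
\end{equation}

\subsection{Windows}

A window is a smooth test of whether an entry is large. Let $s(t)=\sin^2(ht)/\sin^2h$. On $[-1,1]$ we have $0\le s\le1$ and $0.7t^2\le s(t)\le1.42t^2$. For a large constant $N$ and an integer $b\ge1$, define the {\em window of order $b$} by
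\[g_b(t)=\Pr\big[\mathrm{Bin}(Nb,s(t))\ge0.4\sigma^2Nb\big].\]
It takes values in $[0,1]$, has derivative $O(b)$, and satisfies
\begin{equation}\label{eq:window}
g_b(t)\ge1-\omega\ \text{ if }|t|\ge0.8\sigma,\qquad g_b(t)\le\zeta^b\ \text{ if }|t|\le\tau.
\end{equation}
These bounds follow from Hoeffding's inequality, except for the second one in case (b). There we use $g_b(t)\le2^{Nb}s(t)^{0.4\sigma^2Nb}\le(2^{N+1}\tau^2)^b$.

The next lemma, proved in Appendix \ref{app:fourier}, takes the place of Lemma \ref{lem:poly}.

\begin{lemma}\label{lem:fourier}
Let $K$ be a constant and let $\Pi(a)=\prod_lg_{b_l}(a_{i_l})$, where $\sum_lb_l\le KD_0$. For all pixels $o,i$ and all $e\in\{0,1,2\}$, the function $a_o^4a_i^e\Pi$ is $\rho^K$-accessible at $o$ with cost $\rho^{-O(1)}$.
\end{lemma}

A rough estimate of a column tells us where to place windows.

\begin{lemma}\label{lem:rough}
For every constant $K\ge1$ there is an $H\in[\rho^{-K},\rho^{-O(1)}]$ for which the following holds. Given $z$ with $\|z-A_j\|_\infty\le\sigma/10$, we can produce an $H$-weight of cost $\rho^{-O(1)}$ that, with probability at least $1/2$, passes the test as an isolator for $j$.
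\end{lemma}

\begin{proof}
The set $S=\{i:|z_i|\ge0.9\sigma\}$ satisfies $N_\sigma(j)\subseteq S\subseteq N_{0.8\sigma}(j)$. Draw $o,i_1,\dots,i_t$ independently and uniformly from $S$, and set
\[Q=c\prod_lg_1(a_{i_l}),\qquad c=(0.8\sigma)^{-2}(1-\omega)^{-t},\qquad H=Ctc\rho^{-K},\]
for a large constant $C$. For $t=O(D_0)$, Lemma \ref{lem:fourier} shows that $W=a_o^4Q^2$ is an $H$-weight, and $W(A_j)\ge1$.

For $k\ne j$, at most $\kappa$ of the pixels of $S$ lie in $N_\tau(k)$, and $|S|\ge d$. Hence the expectation of $\sum_{k\ne j}W(A_k)$ is at most $c^2\rho^{-1}(\kappa/d+\zeta)^t\le H^2(\kappa/d+\zeta)^t$. By (\ref{eq:par}),
\[H^{34}(\kappa/d+\zeta)^t\le O(t^{34})\,\rho^{-34K}\gamma^t.\]
This is at most $1/2$ when $t$ is a large constant times $D_0$. Markov's inequality and Lemma \ref{lem:test} finish the proof.
\end{proof}

\subsection{Finding a New Feature}

We would like to multiply by windows placed on the large entries of one column, without knowing that column. Guessing each pixel blindly would take quasipolynomial time. The overlap bound helps here: unless some feature is already heavy, few pixels can carry much of the current weight. As a result, the probability of a correct guess is polynomial in the factor by which that guess reduces the competing weight.

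Let $U$ be the set of features not yet found. For the current function $W$, write $w_k=W(A_k)$ and $Z=\sum_{k\in U}w_k$. Define
\[\pi(i,b)=\frac1Z\sum_{k\in U}w_kg_b(A_{ik}),\qquad\mathcal L_b=\{i:\text{the estimate of }\pi(i,b)\text{ is at least }5\zeta^b\}.\]
To estimate a sum over $U$, we estimate the sum over all features and subtract the terms for the features already found. Those terms are evaluated at the known centers, shrunk by their accuracy $\delta$ as in Lemma \ref{lem:refine}. Shrinking ensures that the error from this subtraction is $O(\delta D_0\sum_k|A_{ok}|^3)=O(\delta D_0/\rho)$.

\begin{algorithm}[ht]
\caption{Rough estimate of a new column}\label{alg:walk}
\begin{algorithmic}[1]
\STATE Choose $o$ uniformly from $[n]$ and set $W=a_o^4$.
\LOOP
\STATE Choose $b\ge1$ with probability $2^{-b}$. Abort if the values of $b$ so far sum to more than $CD_0$.
\STATE Do one of the following, each with probability $1/3$.
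\STATE \quad{\em List move:} choose $i$ uniformly from $\mathcal L_b$ and multiply $W$ by $g_{\max(1,b-1)}(a_i)$.
\STATE \quad{\em Free move:} choose $i$ uniformly from $[n]$ and multiply $W$ by $g_b(a_i)$.
\STATE \quad{\em Stop:} output the estimate of $Z^{-1}\sum_{k\in U}w_kA_k$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The algorithm also aborts if it meets an empty list or a nonpositive estimate of $Z$.

\begin{lemma}\label{lem:walk}
There are constants $C,K$ with the following property. Suppose $U\ne\emptyset$ and the known centers have accuracy $\rho^K$. Then Algorithm \ref{alg:walk} runs in time $\poly(n,1/\rho)$, and with probability $(\rho/n)^{O(1)}$ its output is within $\sigma/10$ of some $A_p$ with $p\in U$.
\end{lemma}

\begin{proof}
We describe a sequence of good choices. For now, assume that each $\pi(i,b)$ is estimated to within $\zeta^b$. At any moment, let $p\in U$ have the largest weight, and let $X=Z/w_p-1$. The identity of $p$ may change after a move, but this only lowers $X$. With probability at least $1/n$, the anchor lies in $N_\sigma(k)$ for some $k\in U$. In that case, initially $w_p\ge\sigma^4$ and $X\le\sigma^{-4}/\rho$.

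{\em Useful pixels.} Call $i\in N_\sigma(p)$ useful if
\[\sum_{k\in U\setminus p}w_kg_1(A_{ik})\le\gamma(1-\omega)Xw_p.\]
Multiplying by $g_1(a_i)$ then replaces $X$ by at most $\gamma X$. The left side has average at most $(\kappa/d+\zeta)Xw_p$ over $N_\sigma(p)$. By (\ref{eq:par}) and Markov's inequality, at least $\omega d$ pixels are useful.

{\em The lists are short.} Let $B$ be the largest integer with $w_p/Z\le\zeta^B$, and let $1\le b\le B$. Put $\mu_k=w_k/Z$, and let $m_i$ be the sum of $\mu_k$ over those $k\in U$ with $i\in N_\tau(k)$. If $i\in\mathcal L_b$, then $\pi(i,b)\ge4\zeta^b$, so $m_i\ge3\zeta^b$ by (\ref{eq:window}). Since every $\mu_k$ is at most $\zeta^b$,
\[|\mathcal L_b|\,\zeta^{2b}\le\sum_{i\in\mathcal L_b}m_i(m_i-\zeta^b)\le\sum_{k\ne l}\mu_k\mu_l\,|N_\tau(k)\cap N_\tau(l)|\le\kappa\le d.\]
On the other hand, if $i\in N_\sigma(p)\setminus\mathcal L_b$, then $\pi(i,b)<6\zeta^b$. Multiplying by $g_b(a_i)$ then gives a new value $X'$ with
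\begin{equation}\label{eq:drop}
1+X'\le7\zeta^b(1+X).
\end{equation}

{\em The choices.} There are three cases.
\begin{enumerate}
\item Suppose $B\ge3$ and every useful pixel lies in one of $\mathcal L_1,\dots,\mathcal L_B$. Then for some $b\le B$, at least $2^{-b}\omega d$ useful pixels have $\mathcal L_b$ as their first list. With probability at least $\frac13\omega4^{-b}\zeta^{2b}=\gamma^{O(b)}$, the algorithm makes a list move with this $b$ and such a pixel. If $b\le2$, then $X'\le\gamma X$ because the pixel is useful. If $b\ge3$, the pixel is outside $\mathcal L_{b-1}$, so (\ref{eq:drop}) and $X\ge1$ give $X'\le14\zeta^{b-1}X$. Either way, $X'\le\gamma^{b/2}X$.
\item Suppose $B\ge3$ and some useful pixel lies outside $\mathcal L_B$. Make the free move with this pixel and $b=B$. Since $1+X<\zeta^{-B-1}$, (\ref{eq:drop}) gives $1+X'\le7/\zeta$. From then on $B\le2$.
\item Suppose $B\le2$, so that $X<\zeta^{-3}$. After $O(1)$ free moves with $b=1$ and useful pixels, we have $X\le\sigma/50$. Stop, with $b=1$. The weighted mean is within $2X\le\sigma/25$ of $A_p$.
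\end{enumerate}

The value of $X$ never increases along this sequence, so $B=O(D_0)$ throughout. Each list move starts with $X\ge1$ and gains a factor $\gamma^{b/2}$, so the values of $b$ used in list moves sum to $O(D_0)$. This determines $C$. The list moves together have probability $\gamma^{O(D_0)}=\rho^{O(1)}$. There are $O(1)$ other moves, and each has probability at least $\rho^{O(1)}/n$.

Finally, each move on this sequence keeps at least a $1-\omega$ fraction of the largest weight. Hence $Z\ge\rho^{O(1)}$, and also $\zeta^b\ge\rho^{O(1)}$ for $b\le CD_0$. For a large constant $K$, Lemma \ref{lem:fourier} and the bound on the subtraction error supply the accuracy that we assumed, both for the lists and for the final mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
Take $K$ from Lemma \ref{lem:walk}. Repeatedly run Algorithm \ref{alg:walk}, feed its output to the construction of Lemma \ref{lem:rough}, and test the resulting weight. Discard runs in which the set $S$ is empty. Keep an accepted isolator if its center is farther than $\sigma/4$ from all earlier centers.

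By Lemma \ref{lem:test}, an unsuccessful run cannot introduce a false column. While $U\ne\emptyset$, each run finds a new feature with probability $(\rho/n)^{O(1)}$. Since $m\le n/(\rho\sigma^2)$, with high probability $\poly(n,1/\rho)$ runs find them all. Now apply Lemma \ref{lem:refine}.
\end{proof}

\section{A Lower Bound for Separated Dictionaries}\label{sec:lower}

We prove Theorem \ref{thm:lower}. Moment matching in logarithmic dimension is a known source of lower bounds for mixtures; see Regev and Vijayaraghavan \cite{RV} and, for moment-based methods, \cite{KKLZ}. Our samples contain no added noise, so the noise has to come from further columns, and these must themselves be separated.

\paragraph{The dictionaries.}
The Gilbert--Varshamov argument gives, for a small constant $c_0$, a linear code $\mathcal C\subset\mathbb F_2^q$ of dimension $\lfloor q/2\rfloor$ and a coset $\mathcal C'\ne\mathcal C$ such that both $\mathcal C\cup\mathcal C'$ and $\mathcal C^\perp$ have minimum distance greater than $c_0q$. The dual distance implies that $\mathcal C$ and $\mathcal C'$ have the same projection, as multisets, onto any set of at most $c_0q$ coordinates.

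Each column has a {\em latent vector} $v\in\{0,1\}^q$. For every $w\in\{0,1\}^q$ there is a pixel on which the column takes the value $\langle w,v\rangle/q$. There are two kinds of columns.
\begin{itemize}
\item The {\em signal} columns of $A$ have the words of $\mathcal C$ as latent vectors, and those of $A'$ have the words of $\mathcal C'$. All of them equal $1$ on one additional {\em counting} pixel.
\item The {\em noise} columns are the same in $A$ and $A'$. For each $s\in[q]$ there are $q$ groups, and each group has $q+1$ private pixels. A group has one column for each $t\in\{0,1\}^q$. This column equals $(1,t)$ on the private pixels and has latent vector $t_1t_2e_s$.
\end{itemize}
All other entries are zero. The counting and private pixels satisfy (\ref{eq:norm}). On any other pixel, $\rho\sum_jA_{ij}^2\le\rho(2^{q/2}+2^q/4)\le1$.

Every column has an entry equal to $1$. Signal columns with different words of $\mathcal C\cup\mathcal C'$ differ by at least $c_0/2$ on a suitable pixel $w$. Every other pair of distinct columns differs by $1$ on a counting or private pixel. So Assumption 1 and the required distance between $A$ and $A'$ hold with $\sigma=c_0/2$. Also $n,m\le4^q$.

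\paragraph{The noise.}
Call a group {\em hidden} if exactly two of its columns $t,t'$ are active, with $t_1\ne t_1'$ and $t_2\ne t_2'$. For large $q$, this has probability at least $1/30$. Flipping the first bit of both $t$ and $t'$ preserves $t+t'$ and switches $t_1t_2+t_1't_2'$ between $0$ and $1$. Given its private pixels, a hidden group therefore contributes a fair bit to the sum of the latent vectors.

Reveal the following: the number $J$ of active signal columns, which groups are hidden, all private pixels, and the active columns of the groups that are not hidden. This information has the same law under $A$ and $A'$. Given it, the sample is a fixed function of
\[S+\big(\mathrm{Bin}(N_s,1/2)\big)_{s\in[q]}.\]
Here $S$ is the sum of a uniformly random $J$-subset of the relevant coset, and $N_s$ is the number of hidden groups for coordinate $s$. The $N_s$ are independent, and each is at least $q/60$ except with probability $e^{-\Omega(q)}$.

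\paragraph{The distance.}
Let $j_0=\lceil\log q\rceil$. Then $\Pr[J>j_0]\le2^{-qj_0/2}$, so we may assume $J\le j_0$. Let $P_N$ be the mass function of $\mathrm{Bin}(N,1/2)$, and write the unit shift as $1+\Delta$. We have $\|\Delta P_N\|_1\le2/\sqrt N$. Splitting the binomial into $e$ independent parts gives $\|\Delta^eP_N\|_1\le(2/\sqrt{\lfloor N/e\rfloor})^e$, and this norm is always at most $2^e$. Hence, for large $q$,
\[\E\|\Delta^eP_{N_s}\|_1\le q^{-e/3}\qquad(0\le e\le j_0).\]
Expanding each shift $(1+\Delta)^{S_s}$, the conditional law of the vector above is
\[\sum_{\alpha\in\{0,\dots,j_0\}^q}\E\Big[\prod_s\binom{S_s}{\alpha_s}\Big]\bigotimes_s\Delta^{\alpha_s}P_{N_s}.\]
The coefficients lie in $[0,j_0^{|\alpha|}]$. If $|\alpha|\le c_0q$, the coefficient depends on at most $c_0q$ coordinates of $S$, so it is the same for both cosets. The total variation distance is therefore at most
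\[2^{-qj_0/2}+\sum_{|\alpha|>c_0q}(j_0q^{-1/3})^{|\alpha|}\le2^{-qj_0/2}+2^q(2j_0q^{-1/3})^{c_0q}=e^{-\Omega(q\log q)},\]
where we used $\sum_\alpha2^{-|\alpha|}\le2^q$. Since $L=q\log2$, this proves Theorem \ref{thm:lower}. \qed

\appendix
\section{Deferred Proofs}

Both proofs use $\psi(t)=\log(1-\rho+\rho e^t)$ and the identity
\begin{equation}\label{eq:cf}
\log\Phi(u)=\sum_k\psi(\ii\,u\cdot A_k),\qquad\text{where }\Phi(u)=\E e^{\ii u\cdot y}.
\end{equation}
Derivatives of $\log\Phi$ of order at least two are unchanged by a shift of $y$. We therefore subtract from $y$ a preliminary estimate of its mean that is accurate to within $1$ in each pixel. By (\ref{eq:norm}) and Bernstein's inequality, the $r$th absolute moment of each shifted pixel is then at most $O(r)^r$. Expectations are estimated by medians of means.

\subsection{Proof of Lemma \ref{lem:poly}}\label{app:poly}

{\em Monomials of good degree.} Let $c_D=\psi^{(D)}(0)$, and call $D\ge2$ {\em good} if $|c_D|\ge1$. By (\ref{eq:cf}), the joint cumulant of $y$ with multi-index $\alpha$ equals $c_{|\alpha|}\sum_kA_k^\alpha$. For $|\alpha|=D$, this cumulant is a sum over the partitions of $D$ points of products of moments, with coefficients of size at most $D!$. So a monomial of good degree $D$ is a statistic of cost $D^{O(D)}$.

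{\em Good degrees are frequent.} We claim that for $D\ge CL^3$, one of $D$ and $D+2$ is good. Let $L_0=\log((1-\rho)/\rho)$, so that $\log2\le L_0\le L$. Since $\psi'(t)=\frac12+\frac12\tanh\frac{t-L_0}2$, the partial fraction expansion of $\tanh$ gives
\[c_D=-(D-1)!\sum_{k\ \mathrm{odd}}(L_0+\ii\pi k)^{-D}.\]
Write $z=L_0+\ii\pi=|z|e^{\ii\vartheta}$. The terms $k=\pm1$ contribute $2|z|^{-D}\cos D\vartheta$ to the sum, and
\[|\cos D\vartheta|+|\cos(D+2)\vartheta|\ge\sin2\vartheta=2\pi L_0/|z|^2=\Omega(1/L).\]
For $|k|\ge3$ we have $|L_0+\ii\pi k|^2\ge|z|^2(1+\Omega(k^2/L^2))$. The remaining terms therefore total at most $|z|^{-D}\cdot O(L^2)e^{-\Omega(D/L^2)}$, which is negligible for large $C$. Thus one of the two degrees, say $D'$, has $|c_{D'}|\ge(D'-1)!\,|z|^{-D'}\,\Omega(1/L)\ge1$.

{\em Other degrees.} By linearity it suffices to treat $P=a^\alpha$. We approximate by monomials of higher, good degree, using a classical estimate from M\"untz approximation (see \cite{BE}), which we derive here. Write $E=4r+4$ and $N=K'r$ for a large constant $K'$. For $s=1,\dots,N$, choose $\lambda_s\in\{4s-2,4s\}$ so that $E+|\alpha|+\lambda_s$ is good.

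Let $X$ be a sum of independent exponential variables with rates $\lambda_1,\dots,\lambda_N$. For $|t|\le1$,
\[p(t):=\Pr[X>\log(1/|t|)]=\sum_s\gamma_st^{\lambda_s},\qquad\gamma_s=\prod_{s'\ne s}\frac{\lambda_{s'}}{\lambda_{s'}-\lambda_s}.\]
Since $|\gamma_s|\le(4N)^N$, the polynomial $F=a_o^Ep(a_o)a^\alpha$ is a statistic of cost $E^{O(E)}$. Its error is $a_o^4v(a_o)a^\alpha$, where $v(t)=t^{4r}(1-p(t))$. Applying Markov's inequality to $e^{-4rX}$ gives
\[0\le v(t)\le\E e^{-4rX}=\prod_s\frac{\lambda_s}{\lambda_s+4r}\le\binom{N+r}r^{-1}\le K'^{-r}.\]
The Markov brothers' inequality states that $\max_{[-1,1]}|v'|\le(\deg v)^2\max_{[-1,1]}|v|$. The error and the $\ell_1$ norm of its gradient therefore sum to at most $O(K'^2E^2)K'^{-r}|a_o|^3$. This is at most $K^{-E}a_o^2$ when $K'$ and $C$ are large. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}\label{app:fourier}

{\em Reduction to one frequency.} The window $g_b$ is a polynomial of degree $Nb$ in $s(t)=(1-\cos2ht)/(2\sin^2h)$, with coefficient norm $e^{O(b)}$. So $\Pi$ is a combination of $e^{O(D_0)}$ functions $e^{\ii u\cdot a}$ with $\|u\|_1=O(hD_0)$. The coefficients have total magnitude $(2/h^2)^{O(D_0)}$, which is $\rho^{-O(1)}$ in both cases. It therefore suffices to make $a^\alpha e^{\ii u\cdot a}$, where $a^\alpha=a_o^4a_i^e$, accessible with error $\rho^{K'}$ for any constant $K'$. At the end we take real parts.

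{\em The characteristic function is not too small.} We have
\[|1-\rho+\rho e^{\ii t}|^2=1-2\rho(1-\rho)(1-\cos t)\ge\exp\big(-O(\rho\min(|t|,t^2))\big).\]
In case (a), $\rho\sum_k|u\cdot A_k|\le\|u\|_1=O(L)$. In case (b), the triangle inequality and (\ref{eq:norm}) give $\rho\sum_k(u\cdot A_k)^2\le\|u\|_1^2=O(L)$. In both cases $|\Phi(ru)|\ge\rho^{O(1)}$ for every constant $r$.

The derivative $\partial^\alpha\log\Phi$ is a fixed polynomial in the ratios $\partial^\beta\Phi/\Phi$, so it can be estimated at $ru$ with cost $\rho^{-O(1)}$. Let $\lambda=\rho/(1-\rho)$ and
\[\varphi(t)=\psi^{(|\alpha|)}(\ii t)/\lambda=\sum_{r\ge1}\beta_re^{\ii rt},\qquad\beta_r=(-\lambda)^{r-1}r^{|\alpha|-1}.\]
By (\ref{eq:cf}), the function $a^\alpha\varphi(ru\cdot a)$ is a statistic of cost $\rho^{-O(1)}$ for every constant $r$.

{\em Removing the harmonics.} Give the series $\sum_{r\ge1}b_re^{\ii rt}$ the norm $\sum_rr|b_r|$, which bounds both the function and its derivative. Let $\phi_0(t)=e^{\ii t}$ and $(\mathcal Sg)(t)=\sum_{r\ge2}\beta_rg(rt)$, so that $\varphi=(1+\mathcal S)\phi_0$. For a constant $J$, let $\mathcal S_J$ be the same sum restricted to $r\le J$.

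Since $|\alpha|\le6$, we have $r|\beta_r|\le(64\lambda)^{r-1}$. Hence $\|\mathcal S_J\|\le128\lambda$ and $\|\mathcal S-\mathcal S_J\|\le2(64\lambda)^J$. Now
\[\tilde\phi:=\sum_{l<J}(-\mathcal S_J)^l\varphi=\phi_0-(-\mathcal S_J)^J\phi_0+\sum_{l<J}(-\mathcal S_J)^l(\mathcal S-\mathcal S_J)\phi_0.\]
For $\rho$ below an absolute constant, this gives $\|\tilde\phi-\phi_0\|\le5(128\lambda)^J\le5\rho^{J/2}$.

The function $\tilde\phi$ is a combination, with bounded coefficients, of the functions $\varphi(rt)$ with $r\le J^J$. So $F(a)=a^\alpha\tilde\phi(u\cdot a)$ is a statistic of cost $\rho^{-O(1)}$. The difference $F-a^\alpha e^{\ii u\cdot a}$ and the $\ell_1$ norm of its gradient sum to at most $5\rho^{J/2}(7+\|u\|_1)|a_o|^3$. For a large constant $J$, this is at most $\rho^{K'}a_o^2$. \qed

\end{document}
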